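# Synchrony and optimal variability of the Langevin model with spatially correlated multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa obtained the synchrony and variability of the $N$-unit Langevin model with spatially correlated noise from a second-order moment approximation. They are treated here without closure. For the coupled model, an exact relation between synchrony and variability is derived for nonlinear gain, together with an explicit solution for affine gain. For uncoupled units with multiplicative noise, the global variability is then minimized over all read-outs of the ensemble. Positive correlation raises this minimum and negative correlation lowers it, for every $N\ge2$. The main result is that, for any correlation $0<c<1$, the minimum vanishes as $(\ln N)^{-3/2+o(1)}$, although the variability of the population mean does not vanish. Equivalently, the Fisher information grows as $(\ln N)^{3+o(1)}$. It neither saturates nor grows linearly, as the two existing approximations predict.

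*PACS No.*: 05.10.Gg, 05.40.Ca, 84.35.+i

## 1 Introduction

Noise shared by the units of an ensemble makes them move together and limits the benefit of pooling them [1, 2]. For linear units with additive noise, both effects follow from a Gaussian covariance matrix. Hasegawa [3] included correlated multiplicative noise by means of the augmented moment method (AMM). He found that positive correlation raises the synchrony and the global variability, and that the latter no longer vanishes in a large ensemble. These conclusions are approximate, and they concern a single read-out, the population mean.

The Fisher information decides whether another read-out does better. Reference [3] raised the problem of calculating it for correlated multiplicative noise and left it open, because the stationary distribution is unknown. A Gaussian surrogate for that distribution gives information proportional to $N$ [4, 5], whereas a maximum-entropy surrogate gives saturation [3, 6]. The one-unit distribution is known [7], and joint laws have been studied for special correlation structures [8]. To our knowledge, the information in the Langevin ensemble itself has not been determined.

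Here we determine its growth without solving for the distribution. An entropy balance turns it into the error of an estimation problem, which can be bounded from both sides.

Section 2 defines the model and gives three results. Section 3 compares them with earlier work, and Sec. 4 concludes. The longer derivations occupy Appendices A–C.

## 2 Formulation

### 2.1 Adopted model

For $i=1,\dots,N$ and $Z=N-1\ge1$, consider the Stratonovich equations

$$\frac{dx_i}{dt}=-\lambda x_i+H(u_i)+x_i\eta_i(t)+\xi_i(t),\qquad u_i=\frac wZ\sum_{j\ne i}x_j+I.\tag{1}$$

The two Gaussian noises are independent and centered, with

$$\langle\eta_i(t)\eta_j(t')\rangle=\alpha^2[\delta_{ij}+c_M(1-\delta_{ij})]\delta(t-t'),$$
$$\langle\xi_i(t)\xi_j(t')\rangle=\beta^2[\delta_{ij}+c_A(1-\delta_{ij})]\delta(t-t').\tag{2}$$

We take $\lambda,\alpha>0$, $w\ge0$ and a constant input $I$. The gain $H$ has slope between 0 and 1, as does the sigmoid of Ref. [3].

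### 2.2 Synchrony and variability

We consider stationary states that are symmetric under permutation of the units. With $X=N^{-1}\sum_ix_i$, put $\mu=\langle x_1\rangle$, $\gamma=\mathrm{Var}\,x_1$ and $\rho=\mathrm{Var}\,X$. The synchrony and the local and global variabilities of Ref. [3] are

$$S=\frac{N\rho-\gamma}{Z\gamma}=\frac{\mathrm{Cov}(x_1,x_2)}{\gamma},\qquad C_V=\frac{\sqrt\gamma}{\mu},\qquad D_V=\frac{\sqrt\rho}{\mu}.\tag{3}$$

The open problem of Ref. [3] concerns $w=\beta=0$ and $H=H(I)>0$. In this case write $c=c_M$ and $\theta=\ln H$. For any read-out $T(x_1,\dots,x_N)$, define

$$D[T]=\frac{\sqrt{\mathrm{Var}\,T}}{|\partial\langle T\rangle/\partial\theta|},\qquad D_{\rm opt}=\inf_TD[T].\tag{4}$$

The stationary $x_i$ are proportional to $H$, so $D[x_1]=C_V$ and $D[X]=D_V$.

Let $\pi$ be the stationary density of the variables $y_i=\ln x_i$. Changing $\theta$ translates all of them. The Cramér–Rao inequality therefore gives

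$$D_{\rm opt}=g_N^{-1/2},\qquad g_N=\Big\langle\Big(\sum_i\partial_i\ln\pi\Big)^2\Big\rangle,\tag{5}$$

where $g_N$ is the Fisher information about $\theta$. The infimum is attained by $\sum_i\partial_i\ln\pi$, taken at the operating value of $H$.

### 2.3 Stationary synchrony

**Result 1.** *Assume finite second moments. For every gain there is a number $\vartheta\in[0,1]$ such that*

$$1-S=\frac{(1-c_A)\beta^2+(1-c_M)\alpha^2(\gamma+\mu^2)}{\gamma\,[2\lambda-(1+c_M)\alpha^2+2\vartheta w/Z]}.\tag{6}$$

*Suppose that $H$ is affine with slope $h_1$, or that $w=0$. Put*

$$J=h_1w,\qquad P=\beta^2+\alpha^2\mu^2,\qquad R=c_A\beta^2+c_M\alpha^2\mu^2,$$
$$\lambda_1=\lambda-\alpha^2,\qquad \lambda_2=\lambda-\tfrac12(1+c_M)\alpha^2-J(Z-1)/Z.$$

*If $P>0$, $\lambda_1>0$ and $Z\lambda_1\lambda_2>J^2$, then*

$$S=\frac{JP+Z\lambda_1R}{Z(\lambda_2P+JR)},\qquad\gamma=\frac{Z(\lambda_2P+JR)}{2(Z\lambda_1\lambda_2-J^2)}.\tag{7}$$

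*Both $S$ and $\rho$ increase with $c_A$ when $\beta>0$. Their derivatives in $c_M$ have the sign of $\langle x_1x_2\rangle$.*

To derive Eq. (6), put $d=x_1-x_2$. Since $u_1-u_2=-wd/Z$, we have $\langle d\,[H(u_1)-H(u_2)]\rangle=-\vartheta(w/Z)\langle d^2\rangle$ for some $\vartheta\in[0,1]$. Itô's formula gives

$$(2\lambda-\alpha^2+2\vartheta w/Z)\langle d^2\rangle=\alpha^2\langle x_1^2+x_2^2-2c_Mx_1x_2\rangle+2(1-c_A)\beta^2.$$

Substituting $\langle d^2\rangle=2\gamma(1-S)$ yields Eq. (6).

For affine gain, $\mu$ does not depend on the correlations, and the second moments close:

$$2\lambda_1\gamma=2J\gamma S+P,\qquad 2\lambda_2\gamma S=2J\gamma/Z+R.$$

Their solution is Eq. (7). The derivatives of $\gamma S$ in $c_A$ and $c_M$ are the same positive multiple of $\beta^2$ and $\alpha^2(\mu^2+\gamma S)$, respectively. Both $S$ and $\rho$ are increasing functions of $\gamma S$, which proves the last assertions.

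### 2.4 Stationary optimal variability

From here on $w=\beta=0$. For $\lambda>\alpha^2$ and $c>0$, Eq. (7) shows that the population mean has a noise floor:

$$\lim_{N\to\infty}D_V^2=\frac{c\alpha^2}{2\lambda-(1+c)\alpha^2}.\tag{8}$$

The next two results hold for all $\lambda,\alpha>0$, even when $x_i$ has infinite variance.

**Result 2.** *Let $-1/Z<c<1$ and $\mathcal I_N=\langle|\nabla\ln\pi|^2\rangle$. Then*

$$(1-c)\mathcal I_N+c\,g_N=2N\lambda/\alpha^2.\tag{9}$$

*Moreover, $D_{\rm opt}$ equals $\alpha/\sqrt{2N\lambda}$ for $c=0$. It is strictly larger for $c>0$ and strictly smaller for $c<0$.*

The variables $y_i$ have drift $b_i=He^{-y_i}-\lambda$ and additive noise. Each $He^{-y_i}$ is gamma distributed, with mean $\lambda$ and shape $2\lambda/\alpha^2$ [7].

We use a theorem of Bogachev and Röckner [9]. If $\pi$ is stationary for $\Delta+b\cdot\nabla$ and $b\in L^2(\pi)$, then $\nabla\ln\pi$ is the orthogonal projection of $b$ on the closure of the gradients in $L^2(\pi)$. After a linear change of variables, this gives

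$$\tfrac12\alpha^2[(1-c)\mathcal I_N+cg_N]=\int b\cdot\nabla\pi=\sum_i\langle He^{-y_i}\rangle=N\lambda,$$

which is Eq. (9).

The conditional mean of $\partial_i\ln\pi$ given $y_i$ is the one-unit score, whose variance is $2\lambda/\alpha^2$. Hence $\mathcal I_N\ge2N\lambda/\alpha^2$, with equality only if $\pi$ is a product [10]. For $c\neq0$ the product of the marginals is not stationary, because $\sum_{i\ne j}\partial_i\partial_j\pi\not\equiv0$. Equation (9) then gives $c(g_N-2N\lambda/\alpha^2)<0$, as claimed.

**Result 3 (main result).** *For fixed $\lambda,\alpha>0$ and $0<c<1$, there is a constant $C$ such that, for all large $N$,*

$$\frac{(\ln N)^3}{C(\ln\ln N)^5}\le g_N\le C(\ln N)^3(\ln\ln N)^4.\tag{10}$$

*In particular, $D_{\rm opt}=(\ln N)^{-3/2+o(1)}$.*

Given the common part of the noise, the $y_i$ are independent with a random density $\nu$. Let $s=\nu'/\nu$ be its score. Appendix A proves the identity

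$$g_N=\frac{1-c}{c}\,\Lambda_N,\qquad\Lambda_N=N\big\langle\mathrm{Var}[s(y_1)\mid y_1,\dots,y_N]\big\rangle.\tag{11}$$

Thus the information about the input is proportional to the error that remains in estimating $s$ from the ensemble. Appendices B and C bound $\Lambda_N$ from above and below, which proves Eq. (10).

## 3 Discussion

### 3.1 A comparison with related studies

Result 1 is elementary, but it corrects the AMM. The synchrony formula of Ref. [3] is Eq. (7) with $(1+c_M)/2$ replaced by 1 in $\lambda_2$. For $w=0$ the AMM gives $R/P$, whereas the exact value is

$$S=\frac{2(\lambda-\alpha^2)}{2\lambda-(1+c_M)\alpha^2}\,\frac RP.\tag{12}$$

The two agree for weak noise. For $c_M<1$, however, the exact synchrony vanishes as $\alpha^2\to\lambda$. Also, when $\mu=0$ and $c_A<0$, it decreases with $c_M$.

Result 2 extends the variability rule of Ref. [3] from the population mean to all read-outs. Sign rules for the linear Fisher information are discussed in Ref. [11].

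For $0<c<1$, Result 3 compares with the earlier predictions as follows.

| Description of the ensemble | Information as $N\to\infty$ |
|---|---|
| Gaussian surrogate [4, 5] | proportional to $N$ |
| Maximum-entropy surrogate [3, 6] | bounded |
| Population mean, Eq. (8) | bounded |
| Stationary Langevin distribution, Eq. (10) | $(\ln N)^{3+o(1)}$ |

The surrogates are different statistical models, and neither reproduces the Langevin ensemble. The exponent 3 is independent of $\lambda$, $\alpha$ and $c$. The endpoints are exceptional: $g_N=2N\lambda/\alpha^2$ at $c=0$, and $g_N=2\lambda/\alpha^2$ at $c=1$.

Several ideas in the proof have precedents. Balances similar to Eqs. (9) and (11) occur in filtering [12] and in the study of Lyapunov exponents [13]. The quantity $\Lambda_N/N$ is an empirical Bayes regret. For Gaussian mixtures, such regrets have been bounded below by local perturbations [14] and above by polynomial approximation [15]. Those minimax bounds do not apply here, because the law of $\nu$ is dictated by the dynamics. Appendix C handles this with a quantitative form of the bracket argument in Hörmander's theorem [16].

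### 3.2 Application to neuronal ensembles

If $x_i$ is a firing rate, the correlated noise is a shared, rapidly fluctuating gain. The covariance then has a component along the direction in which the input moves the mean rates. This is an information-limiting correlation in the sense of Ref. [2].

Result 3 shows that this limit binds linear decoders but not the best nonlinear one. Nonlinear decoding is known to help when a signal changes the response covariance [17]. Here the improvement is unbounded but slow: halving $D_{\rm opt}$ requires replacing $N$ by $N^{2^{2/3}}\approx N^{1.59}$, up to the corrections in Eq. (10).

## 4 Conclusion

The following have been established without moment closure:

(i) The coupled model obeys the synchrony relation (6), and affine gain gives the explicit solution (7).

(ii) For uncoupled units with multiplicative noise, positive correlation raises the optimal variability and negative correlation lowers it.

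(iii) For $0<c<1$, that variability is $(\ln N)^{-3/2+o(1)}$.

The power of $\ln\ln N$ in Eq. (10) remains open, as does the extension of (ii) and (iii) to coupling or additive noise.

## Appendix A: Derivation of Eq. (11)

In the appendices, $0<c<1$, averages are written $E$, and $L=\ln N$. Positive constants $C$ may change from line to line. Symbols are unrelated to those of Sec. 2.3.

Put $a=2\lambda/[\alpha^2(1-c)]$ and $\kappa^2=2c/(1-c)$. After rescaling time and $x$, a stationary unit is

$$x=\int_0^\infty f(t)Y(t)\,dt,\qquad f=e^{\kappa W},\qquad Y(t)=e^{\sqrt2B(t)-at}.\tag{A1}$$

Time runs into the past. The Brownian motion $W$ is common, and each unit has its own independent $B$. The density of $y=\ln x$ given $W$ is $\nu$. The variable $1/x$ is gamma distributed with mean $a$.

Let $x^{[t]}$ be the copy of $x$ built from the increments after time $t$, so that $\int_t^\infty fY=f(t)Y(t)x^{[t]}$.

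**Smoothness.** For some $j_0>0$ and all $K\ge2$,

$$E\sup_ye^{-jy}|\nu^{(l)}(y)|\le K^{CK}\qquad(-j_0\le j\le K,\ 0\le l\le K).\tag{A2}$$

To see this, differentiate $(\int_t^\infty fY)^z$ in $t$:

$$x^z=(fY)(T)^z(x^{[T]})^z+z\int_0^T(fY)(t)^z(x^{[t]})^{z-1}dt.$$

Put $z=-j+ik$ and $M(z)=E|E[x^z\mid W]|$. Average over $B$, take moduli, average over $W$, and let $T\to\infty$. This gives

$$M(z)\le\frac{|z|\,M(z-1)}{k^2-(1+\kappa^2/2)j^2-aj}$$

whenever the denominator is positive. For $|k|\ge CK$, iterate $l+2$ times. For smaller $k$, use $M(z)\le Ex^{-j}$. The gamma moments then give $M(z)\le K^{CK}(1+|k|)^{-l-2}$, and Mellin inversion proves Eq. (A2).

**The score.** Fix $\varepsilon>0$. Put $\tau=\sqrt2B(\varepsilon)$ and $B^\circ(t)=B(t)-tB(\varepsilon)/\varepsilon$. Splitting Eq. (A1) at $\varepsilon$ gives

$$x=A(\tau)+e^\tau\tilde x,\qquad A(\tau)=\int_0^\varepsilon f\,e^{\sqrt2B^\circ-at+\tau t/\varepsilon}dt.\tag{A3}$$

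The Gaussian variable $\tau$ is independent of $W$, of $B^\circ$ on $[0,\varepsilon]$, and of $\tilde x$. With these fixed, $y=\Phi(\tau)$ is an increasing bijection of the line, so $\nu>0$.

The derivatives $\Phi'$ and $\Phi''$ are the mean and variance of $\min(t/\varepsilon,1)$ under the weight $fY/x$. Hence $0\le\Phi''\le\Phi'$ and $\Phi'\ge e^\tau\tilde x/x$. Differentiating the conditional density of $y$ gives

$$s(y)=E[\Xi\mid W,y],\qquad|\Xi|\le\Big(1+\frac{|\tau|}{2\varepsilon}\Big)\Big(1+\frac{A}{e^\tau\tilde x}\Big).\tag{A4}$$

Lognormal and gamma moments show that $(E\,\Xi^4)^{1/4}\le C(1+\varepsilon^{-1/2})e^{C\varepsilon}$. In particular, $Es^4<\infty$.

**Entropy balance.** Let $\nu_t$ be the density of $\ln(f(t)x^{[t]})$ given $W$. It solves

$$-\partial_t\nu_t=\nu_t''-[(f(t)e^{-y}-a)\nu_t]'.$$

Integration by parts, justified by Eqs. (A2) and (A4), gives

$$\frac d{dt}\int\nu_t\ln\nu_t=\int\frac{(\nu_t')^2}{\nu_t}-f(t)\int e^{-y}\nu_t.$$

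Each $\nu_t$ is a translate of a copy of $\nu$, so its mean entropy is constant. The last term has mean $Ex^{-1}=a$. Therefore $Es^2=a$.

Since $\pi=E\prod_i\nu(y_i)$, we have $\partial_i\ln\pi=E[s(y_i)\mid y_1,\dots,y_N]$. Thus $\mathcal I_N=Na-\Lambda_N$, and Eq. (9) becomes Eq. (11).

## Appendix B: Derivation of the upper bound

The conditional mean minimizes the squared error. It therefore suffices to construct one accurate estimator of the function $s$ from $y_2,\dots,y_N$.

### B.1 Local regularity

Choose $C_0$ so that $y\in[-\ln(C_0L),C_0L]$ except with probability $N^{-6}$. For $y_0$ in this range, put

$$\omega=1+\max(y_0,0),\qquad\varepsilon=\chi\omega^2/L,\qquad U=\{y:|y-y_0|\le\omega/16\},$$

where $\chi$ is a small constant.

Let $\mathcal G$ be the event $\sup_{t\le\varepsilon}|\kappa W+\sqrt2B^\circ|\le\omega/8$. The events $\mathcal G^c$ and $|\tau|>\omega/8$ have probability at most $CN^{-1/(C\chi)}$, with $C$ independent of $\chi$.

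On $\mathcal G$, for complex $|\tau|\le\omega/2$ and $|y-y_0|\le\omega/8$,

$$|A(\tau)e^{-y}|,\ |A'(\tau)e^{-y}|\le\varepsilon e^{3\omega/4-y_0}\le C\chi\le1/32.$$

Equation (A3) reads $\tau=y-\ln\tilde x+\ln(1-A(\tau)e^{-y})$. There are two cases.

- If $|y_0-\ln\tilde x|\le\omega/4$, the right side is a contraction of the disc $|\tau|\le\omega/2$. Its fixed point is analytic in $y$, with $|\tau'(y)|\le2$. The conditional density $(4\pi\varepsilon)^{-1/2}e^{-\tau(y)^2/4\varepsilon}\tau'(y)$ is then analytic and bounded by $N^{1/\chi}$ on $|y-y_0|\le\omega/8$.
- Otherwise, $y\in U$ forces $|\tau|>\omega/8$.

So on $U$, the density $\nu$ is a bounded analytic function plus a part of mean mass at most $CN^{-1/(C\chi)}$. Take $\chi$ small, and let $Q$ be the Taylor polynomial of the analytic part, of degree $n=\lceil C_1L\rceil$ with $C_1$ large. Then

$$E\int_U|\nu-Q|\le N^{-100}.$$

On $\mathcal G\cap\{|\tau|\le\omega/8,\ y\in U\}$, Eq. (A4) gives $|\Xi|\le k:=C_2L/\omega$, where we may take $k\ge1$. Apply Cauchy–Schwarz to the two exceptional events, using $\varepsilon\le C\chi L$. For small $\chi$ this gives

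$$E\int_U(|\nu'|-k\nu)_+\le N^{-100}.$$

Outside a set of $W$ of probability $CN^{-7}$, both integrals are below $N^{-90}$, and Eq. (A2) bounds $\nu,\nu',\nu''$ by $N^7$. The Markov and Nikolskii polynomial inequalities bound $Q''$ on $U$ by a power of $n$. Interpolating between the integral and derivative bounds, at the length $N^{-20}$, gives

$$|\nu-Q|+|\nu'-Q'|\le N^{-4},\qquad|\nu'|\le k\nu+N^{-4}\qquad\text{on }U.\tag{B1}$$

If also $\nu(y_0)\ge N^{-3}$, Gronwall's inequality gives

$$|s(y_0)|\le2k,\qquad\nu(y_0+u)\le2\nu(y_0)e^{k|u|}\quad(y_0+u\in U).\tag{B2}$$

### B.2 The estimator

The Meixner–Pollaczek polynomials are defined by $\sum_jP_j(v)z^j=(1+z^2)^{-1/2}e^{v\arctan z}$. They are orthonormal for the weight $\varpi(v)=1/[2\cosh(\pi v/2)]$. Parseval's identity on $|z|=1-1/n$ gives

$$\sum_{j\le n}P_j^{(i)}(0)^2\le C(\ln n)^{2i+1}\qquad(i=0,1).$$

The recurrence $vP_j=(j+1)P_{j+1}+jP_{j-1}$ gives $\|vq\|\le(2n+1)\|q\|$ for every polynomial $q$ of degree at most $n$. Thus $|v|\le4n+2$ carries at least $3/4$ of $\int q^2\varpi$.

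Rescale $v=C_3ku$ with $C_3$ large, so that $|u|\le\omega/16$ covers this interval. The Riesz representation theorem gives kernels $\mathcal K_i$, supported in $|u|\le\omega/16$, such that for all these $q$

$$\int\mathcal K_iq=q^{(i)}(0),\qquad\int\mathcal K_i^2e^{k|u|}du\le C(k\ln L)^{2i+1}.$$

Put $\hat\nu_i=(N-1)^{-1}\sum_{j\ge2}\mathcal K_i(y_j-y_0)$. Given $W$ satisfying Eqs. (B1) and (B2), its bias for $\nu^{(i)}(y_0)$ is at most $L^CN^{-4}$. Its variance is at most $C\nu(y_0)(k\ln L)^{2i+1}/N$.

Let $\hat s(y_0)$ be $\hat\nu_1/\hat\nu_0$ clipped to $[-2k,2k]$. Set it to zero when it is undefined or $y_0$ is out of range. Separating the cases in which $|\hat\nu_0-\nu|$ is smaller or larger than $\nu/2$ gives

$$\nu|\hat s-s|\le C(|\hat\nu_1-\nu'|+k|\hat\nu_0-\nu|).$$

Hence $\nu(y_0)E[(\hat s-s)^2(y_0)\mid W]\le C(k\ln L)^3/N$. The integral of $k^3$ over the range of $y_0$ is at most $CL^3\ln L$.

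The excluded pairs $(W,y_1)$ have probability at most $CLN^{-3}$. Here we use $E\sup\nu^2\le Es^2=a$, which follows from $\sup\nu\le\int|s|\nu$. Since $Es^4<\infty$ and $|\hat s|\le CL$, these pairs contribute $o(1/N)$ to the error. Therefore

$$\Lambda_N\le CL^3(\ln L)^4.$$

## Appendix C: Derivation of the lower bound

We first show that the common noise moves $\nu$ in many independent, localized directions. We then show that each direction contributes to the estimation error.

### C.1 Perturbations of the common noise

Let $K$ be a large multiple of 100, and put

$$m=K/100,\qquad\delta=K^{-\sigma},\qquad\ell=100\sigma\ln K.$$

Here $\sigma$ is a large constant, and $C$ in the expressions $K^{\pm CK}$ is independent of $\sigma$.

Divide $[0,\delta]$ into $K^4$ equal blocks, and each block into $K^6$ cells of length $\Delta=\delta K^{-10}$. Let $e_i$ be the tent function of height one on cell $i$. Lévy's construction gives

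$$W=W^\perp+\tfrac12\sqrt\Delta\sum_i\xi_ie_i,$$

where the $\xi_i$ are standard normal and independent of each other and of $W^\perp$. Write $\nu=\nu_\xi$.

Only $\kappa W+\sqrt2B$ enters Eq. (A1). The Cameron–Martin formula for $B$ therefore gives

$$\nu_{\xi+h}/\nu_\xi=E[e^{h\cdot\Gamma-\kappa^2|h|^2/4}\mid W,y],$$

where $\Gamma$ is a centered Gaussian vector with covariance $\kappa^2/2$ times the identity.

Put $\phi_h=\partial_h\ln\nu_\xi=E[h\cdot\Gamma\mid W,y]$. In the norms of $L^q(\nu_\xi)$, for fixed finite $q$, Jensen's inequality and Taylor's formula give $\|\phi_h\|_q\le C|h|$. For $|h|\le1$ they also give

$$\|(\nu_{\xi+h}/\nu_\xi)^{\pm1}-1\|_q\le C|h|,\qquad\|\ln(\nu_{\xi+h}/\nu_\xi)-\phi_h\|_2\le C|h|^2.\tag{C1}$$

In the same way, the one-unit Fisher information in a direction $h'$ at $\xi+h$ is at most $\|\phi_{h'}\|_2^2+C|h||h'|^2$. It never exceeds $C|h'|^2$.

**Lemma.** *With probability tending to one as $K\to\infty$, there is an $m$-dimensional space of vectors $h$ on which*

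$$|h|\le\delta^{-K/2}\|\phi_h\|_2,\qquad\|\phi_h1_{|y|>\ell}\|_2\le\tfrac12\|\phi_h\|_2.\tag{C2}$$

### C.2 Proof of the lemma

We may assume $\sup_{[0,\delta]}|\kappa W^\perp|\le1/4$ and $|\xi_i|\le K$ for all $i$. Then $1/2\le f\le2$ on $[0,\delta]$.

**Step 1: expansion in commutators.** Put $\partial=\partial_x$, $D=x\partial$, $A_0=D^2-aD$ and $A_1=\partial$. Let $p_t$ be the density of $f(t)x^{[t]}$ given $W$, and let $p=p_0$. For a smooth test function $\varphi$ of compact support in $(0,\infty)$ and a differential operator $O$, define

$$v_t(x')=E\Big[\varphi\Big(\int_0^tfY+Y(t)x'\Big)\Bigm|W\Big],\qquad G_O(t)=\int(Ov_t)\,p_t.$$

The functional derivative of $\int\varphi p$ with respect to $f(t)$ is $G_\partial(t)$. The backward and forward equations give

$$\frac{dG_O}{dt}=G_{[O,A_0]}+fG_{[O,A_1]}.\tag{C3}$$

Also $|G_O(t)|\le\|\varphi\|_\infty\|O^\dagger p_t\|_{L^1}$.

For a word $u=u_1\cdots u_n$ in the letters 0 and 1, put

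$$O_u=[\cdots[\partial,A_{u_1}],\dots,A_{u_n}],\qquad I_u(t)=\int_{t>r_1>\dots>r_n>0}\prod_if(r_i)^{u_i}dr.$$

For a polynomial $q$, the commutators are

$$[q(D)\partial^j,A_0]=j(2D+j-a)q(D)\partial^j,$$
$$[q(D)\partial^j,A_1]=[q(D)-q(D+1)]\partial^{j+1}.$$

If $u$ contains $d$ ones, then $O_u=q_u(D)\partial^{d+1}$ with $\deg q_u\le|u|-2d$. In particular, $O_u=0$ when $d>|u|/2$. The word $0^{j-1}1^{j-1}$ gives $(-2)^{j-1}(j-1)!\,\partial^j$.

For $|u|\le K$, the coefficients of $q_u$ are at most $K^{CK}$. Indeed, start with the disc $|D|\le2K$ and reduce its radius by one at each commutator. The maximum modulus grows by at most $CK^2$ per step.

On densities of $y$, we have $D^\dagger=-\partial_y$ and $\partial^\dagger=-\partial_y\,e^{-y}$. Thus Eq. (A2) and Markov's inequality give

$$\sum_{|u|=K}\int_0^\delta\|O_u^\dagger p_t\|_{L^1}dt\le\delta K^{CK}$$

with probability tending to one. Define

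$$\mathcal X(t)=\sum_{|u|<K}I_u(t)O_u,\qquad V_i=\int fe_i\,\mathcal X\,dt.$$

Iterating Eq. (C3) $K$ times yields

$$\Big\|\frac{2}{\kappa\sqrt\Delta}\,\partial_{\xi_i}p-V_i^\dagger p\Big\|_{L^1}\le\delta^KK^{CK}.\tag{C4}$$

**Step 2: the $V_i$ span the commutators.** The span of the $O_u$ with $|u|<K$ has dimension at most $K^2$. For a linear functional $\Psi$ on this span, put

$$\|\Psi\|=\max_{|u|<K}(10\delta)^{|u|}|\Psi(O_u)|.$$

We claim that, with probability tending to one,

$$\max_i|\Psi(V_i)|\ge\epsilon\|\Psi\|\quad\text{for all }\Psi,\qquad\epsilon=\delta^{1+K/4}K^{-CK}.\tag{C5}$$

Fix $\Psi$ with norm one and a block $[t_0,t_0+\delta']$, where $\delta'=\delta K^{-4}$. Condition on $W^\perp$ and on the $\xi_i$ in $[0,t_0]$. Splitting the iterated integrals at $t_0$ gives

$$\Psi(\mathcal X(t))=\sum_uI_u(t_0,t)\Psi_u,\qquad\Psi_u=\sum_{v:|uv|<K}I_v(t_0)\Psi(O_{uv}).$$

Here $I_u(t_0,t)$ has lower limit $t_0$. Since $\sum_{v\ne\emptyset}|I_v(t_0)|(10\delta)^{-|v|}\le e^{0.4}-1<1/2$, we have $\max_u(10\delta)^{|u|}|\Psi_u|\ge1/2$.

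Rescale the block to $[0,1]$, and group the words by their number of ones:

$$\Psi(\mathcal X(t_0+\delta'r_0))=\sum_{d\le K/2}\int_{r_0>r_1>\dots>r_d>0}k_d(r_0,\dots,r_d)\prod_{i=1}^df(r_i)\,dr_i.$$

Each $k_d$ is a polynomial of degree below $K$. With $r_{d+1}=0$, the word $u=0^{n_0}10^{n_1}\cdots10^{n_d}$ contributes the term

$$(\delta')^{|u|}\Psi_u\prod_{i=0}^d\frac{(r_i-r_{i+1})^{n_i}}{n_i!}.$$

Let $M_d$ be the maximum of $|k_d|$ on the simplex $1\ge r_0\ge\dots\ge r_d\ge0$. On a convex body of width $b$, a polynomial of degree at most $K$ has gradient at most $4K^2/b$ times its maximum modulus [18]. Here this factor is at most $CK^3$. Applying the inequality repeatedly to recover the coefficients gives $\max_dM_d\ge K^{-CK}$.

Choose $d$ to maximize $20^dM_d$. Then $M_d\ge K^{-CK}$ and $M_{d+n}\le20^{-n}M_d$.

Move a maximizer of $|k_d|$ a fraction $K^{-4}$ of the way to the barycenter. The gradient bound shows that the new point lies in a product of distinct cells $i_0,\dots,i_d$ on which $k_d$ has one sign and $|k_d|\ge M_d/2$.

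Regard $F=\Psi(V_{i_0})$ as a function of $\xi_{i_1},\dots,\xi_{i_d}$, with the other coordinates fixed. Its mixed derivative is

$$\partial_{\xi_{i_1}}\cdots\partial_{\xi_{i_d}}F=\delta'\Big(\frac{\kappa\sqrt\Delta}2\Big)^d\int(k_d+\text{error})\prod_{j=0}^d(fe_{i_j})(r_j)\,dr_j.$$

The error comes from the kernels $k_{d+n}$ with $n\ge1$. It is at most $\sum_{n\ge1}2^nM_{d+n}/n!<M_d/4$. Since $d\le K/2$, the derivative at the origin has modulus at least $\delta^{1+K/4}K^{-CK}$.

Let $F_K$ be the Taylor polynomial of $F$ of degree $K$. Expansion in Hermite polynomials bounds each of its coefficients by $K^{CK}(EF_K^2)^{1/2}$. The Carbery–Wright inequality [19] states that a polynomial of degree at most $K$ in Gaussian variables satisfies

$$\Pr\big(|F_K|\le z(EF_K^2)^{1/2}\big)\le CKz^{1/K}.$$

Thus $|F_K|\ge3\epsilon$ with probability at least $1/2$, after enlarging $C$ in $\epsilon$.

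The definition of $\|\Psi\|$ gives $|F|\le\delta$ for complex $|\xi_{i_j}|\le\delta^{-1/2}$. Cauchy's estimate then gives $|F-F_K|\le2\delta(K\sqrt\delta)^K\le\epsilon$ for $|\xi_{i_j}|\le K$, provided $\sigma$ is large.

Each block therefore has conditional probability at most $1/2$ of satisfying $|\xi_i|\le K$ while producing no value $|\Psi(V_i)|\ge2\epsilon$. The probability that this happens in all blocks is at most $2^{-K^4}$.

An $\epsilon$-net of the unit sphere of functionals has at most $(3/\epsilon)^{K^2}=e^{O(K^3\ln K)}$ points. A union bound, together with $|\Psi(V_i)|\le\|\Psi\|$, proves Eq. (C5).

**Step 3: localized directions.** By duality, Eq. (C5) says that the convex hull of the $\pm V_i$ contains every $\epsilon(10\delta)^{|u|}O_u$ with $|u|<K$.

For $b=(b_m,\dots,b_{2m-1})$, put $O=\sum_jb_j\partial^j$. This uses words of length below $4m=0.04K$. For large $\sigma$, Eq. (C4) therefore provides a vector $h$, linear in $b$, such that

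$$|h|\le\delta^{-0.3K}|b|,\qquad\|\partial_hp-O^\dagger p\|_{L^1}\le\delta^{0.7K}|b|.\tag{C6}$$

Each of the next three estimates holds, for all $b$, with probability tending to one.

- Testing against $e^{-zx}$ gives $\|O^\dagger p\|_{L^1}\ge E[e^{-x}\mid W]\max_{0\le z\le1}|\sum_jb_j(-z)^j|\ge C^{-K}|b|$.
- By Eq. (A2), the $L^1$ norm of $O^\dagger p$ on $y>\ell$ is at most $K^{CK}e^{-m\ell}|b|=K^{CK}\delta^K|b|$.
- The gamma tail of $1/x$ gives $\int_{y<-\ell}\nu\le\delta^{2K}$.

Consequently $\|\phi_h\|_2\ge\|\phi_h\|_1\ge C^{-K}|b|$, while $\|\phi_h1_{|y|>\ell}\|_1\le C\delta^{0.7K}|b|$. Hölder's inequality gives

$$\|\phi_h1_{|y|>\ell}\|_2\le\|\phi_h1_{|y|>\ell}\|_1^{1/3}\|\phi_h\|_4^{2/3}\le C\delta^{K/30}|b|.$$

These bounds imply Eq. (C2) and show that $b\mapsto h$ is injective. The lemma is proved.

### C.3 The estimation error

Take the largest admissible $K$ with $\delta^{-K/2}\le N^{1/20}$. Then $K$ is of order $L/\ln L$. Divide $[-\ell,\ell]$ into $J=\lfloor m/2\rfloor$ intervals of length $\ell_0=2\ell/J\le1$.

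**A Poincaré inequality.** The density $p$ is unimodal. Indeed, Riemann sums for Eq. (A1) are built by alternating translations with multiplications by independent lognormal variables. Such a multiplication convolves $y\mapsto p(e^y)$ with a Gaussian, up to a constant factor, and this preserves unimodality [20]. Translations and weak limits preserve it too.

In each interval, let $y_*$ be the point nearest to the logarithm of the mode. Since $\nu(y)=e^yp(e^y)$, we have $\nu(y)\le e\,\nu(y')$ for $y'$ between $y$ and $y_*$. Cauchy–Schwarz gives, on that interval,

$$\int[F-F(y_*)]^2\nu\le e\,\ell_0^2\int(F')^2\nu\tag{C7}$$

for every absolutely continuous $F$.

**Extra information for the observer.** Write $\xi=\xi^0+\eta\zeta$, where $\eta=N^{-0.4}$, the vector $\zeta$ is standard normal, and $\xi^0$ is independent of it with covariance $1-\eta^2$. Reveal $W^\perp$ and $\xi^0$. This can only reduce the error, so

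$$\Lambda_N\ge N\,E\int(s-\hat s)^2\nu_\xi,\tag{C8}$$

where $\hat s$ is the optimal estimator based on $y_2,\dots,y_N$ and the revealed variables.

The total variation distance between the laws of $\xi^0$ and $\xi$ tends to zero. Thus the lemma holds at $\xi^0$ with probability tending to one. Condition on such a value. Put $\nu^0=\nu_{\xi^0}$, and evaluate $\phi_h$ and the norms at $\xi^0$.

Requiring $\phi_h$ to be orthogonal to the indicators of the $J$ intervals leaves at least $J$ dimensions. Choose $h_1,\dots,h_J$ in that subspace so that the functions $\psi_j=\phi_{h_j}1_{|y|\le\ell}$ are orthonormal. Equation (C2) gives

$$\|\phi_{h_j}\|_2^2\le4/3,\qquad|h_j|\le2N^{1/20}.$$

Consider the linear functions $T_j=\int\psi_j\phi_{\eta\zeta}\,\nu^0$ of $\xi$. They satisfy $\partial_{h_j}T_j=1$.

For a Gaussian prior of variance $\eta^2$, the van Trees inequality [21] bounds the error of any estimator $\hat T_j$ by

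$$E(T_j-\hat T_j)^2\ge\frac1{|h_j|^2/\eta^2+(N-1)E\,\mathcal F_j}\ge\frac1{2N}.\tag{C9}$$

Here $\mathcal F_j$ is the one-unit Fisher information in direction $h_j$. Section C.1 gives $E\mathcal F_j\le4/3+o(1)$.

Let $\hat\psi$ be a primitive of $\hat s$. Choose $\hat T_j$ to be $\int\psi_j(\hat\psi-\ln\nu^0)\nu^0$, clipped to $[-1,1]$. The event $|\eta\zeta|>N^{-0.39}$ contributes less than any power of $1/N$ to the error.

Off that event, Eq. (C1) gives

$$|T_j-\hat T_j|\le\Big|\int\psi_jF\nu^0\Big|+CN^{-0.78},\qquad F=\ln\nu_\xi-\hat\psi.$$

By orthogonality, we may subtract $F(y_*)$ on each interval.

The functions $\psi_j\nu^0/\nu_\xi$ have Gram matrix $\delta_{jk}+O(N^{-0.29})$ in $L^2(\nu_\xi)$, again by Eq. (C1). Its operator norm is therefore at most 2. Bessel's inequality and Eq. (C7), with $F'=s-\hat s$, yield

$$\sum_j(T_j-\hat T_j)^2\le C\ell_0^2\int(s-\hat s)^2\nu_\xi+CJN^{-1.56}.$$

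Combining this with Eqs. (C8) and (C9), we obtain

$$\Lambda_N\ge\frac{J}{C\ell_0^2}\ge\frac{J^3}{C\ell^2}\ge\frac{L^3}{C(\ln L)^5}.$$

Together with Appendix B and Eq. (11), this proves Eq. (10).
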